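# Norms on periodic Hermitian K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the periodic Hermitian K-theory spectrum KO is a normed motivic spectrum over every quasi-compact quasi-separated scheme, with no assumption on 2. We construct normed orientations of KO and KGL from the Thom spectra of Bachmann–Hoyois. We also prove that Shin's norm structures on MGL, MSL and kgl agree with those of Bachmann–Hoyois.

## 1. Introduction

All schemes are quasi-compact and quasi-separated.

### Previous results

Bachmann and Hoyois [BH] introduced normed motivic spectra. They showed that KGL, kgl and Thom spectra such as MGL and MSL are normed.

Shin [S1] constructed norms on framed motivic spaces and proved a normed recognition principle over perfect fields. He deduced that the very effective cover ko of KO is normed, and that there is a square of normed spectra

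$$\begin{array}{ccc}\mathrm{MSL}_S&\to&\mathrm{ko}_S\\ \downarrow&&\downarrow\\ \mathrm{MGL}_S&\to&\mathrm{kgl}_S.\end{array}$$

In [S1], $S$ is essentially smooth over a Dedekind scheme and 2 is invertible. In [S2, Theorem 1.1] the result is stated for every $S$. The norm structures in this square come from framed models, and [S1] leaves their comparison with those of [BH] open.

The periodic spectrum KO is known to be an $\mathbb E_\infty$-ring with an $\mathbb E_\infty$ metalinear orientation. This is due to [HJNY] when 2 is invertible, and to [CHN] and [HL] in general. To my knowledge, no normed structure on KO was known. It does not follow formally from the one on ko, because norms need not survive localization. For example, Witt theory has no norms [BH, Introduction].

### New results

Let MML be the metalinear cobordism spectrum. For $G\in\{\mathrm{Sp},\mathrm{SL},\mathrm{ML},\mathrm{GL}\}$, let $\mathrm{PM}G=\bigoplus_{n\in\mathbb Z}T^{4n}\otimes \mathrm MG$, where $T=\mathbb A^1/(\mathbb A^1\smallsetminus0)$.

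**Theorem A.**

1. The $\mathbb E_\infty$-ring KO of [CHN] refines to a normed spectrum over the category of all schemes. On classes of symmetric bundles, its norms are given by tensor induction.
2. There is a commutative diagram of normed spectra over all schemes
$$\begin{array}{ccccccc}\mathrm{PMSp}&\to&\mathrm{PMSL}&\to&\mathrm{PMML}&\to&\mathrm{KO}\\ &&\downarrow&&&&\downarrow\\ &&\mathrm{PMGL}&&\longrightarrow&&\mathrm{KGL}.\end{array}$$
The Thom spectra and KGL carry the Bachmann–Hoyois norms, and the Thom classes are Koszul complexes.
3. Over every $S$, this induces a diagram of normed spectra of the same shape, with $\mathrm MG_S$, $\mathrm{ko}_S$ and $\mathrm{kgl}_S$ in place of the periodic spectra.

Write
$$\mathbf{ko}=\Sigma^\infty_{\rm fr}\mathrm{FGor}^{\rm or},\qquad \mathbf{kgl}=\Sigma^\infty_{\rm fr}\mathrm{FFlat}$$
for Shin's normed framed models.

**Theorem B.**

1. Over every $S$, Shin's normed spectra $\mathrm{MGL}_S$ and $\mathrm{MSL}_S$ are equivalent to those of Bachmann–Hoyois.
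2. Let $\beta$ be the Bott element of degree $(8,4)$. There are equivalences of normed spectra $\mathbf{ko}[\beta^{-1}]\simeq\mathrm{KO}$ and $\mathbf{kgl}[\beta^{-1}]\simeq\mathrm{KGL}$. Consequently, Shin's normed kgl is that of Bachmann–Hoyois, and his normed ko is the very effective cover of our KO.

Along the way we obtain a recognition principle for periodic normed spectra. It holds over any base and requires no transfers. The notation is explained in §2.

**Theorem C.** Let $S$ be a scheme, let $d\geq1$, and let $\mathcal C$ be pointed motivic spaces or framed motivic spaces. Then $\Omega^\infty$ is an equivalence between the ∞-categories of:

* pairs $(E,\beta)$, where $E\in\mathrm{NAlg}(\mathrm{SH}|S)$ and $\beta:T^d\to E_S$ is a unit;
* pairs $(A,\beta)$, where $A\in\mathrm{NAlg}(\mathcal C|S)$ and $\beta:T^d\to A_S$ satisfies the following condition. For every finite étale $p:Y\to X$ in $\mathrm{Sm}_S$, multiplication by $\nu_p(\beta)$ is an equivalence $A_X\to\underline{\mathrm{Hom}}(p_\otimes T^d,A_X)$.

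### Method

The main construction models the Grothendieck–Witt space as strictly symmetric chain complexes modulo acyclic ones. This quotient is the realization of a simplicial étale sheaf of semirings, so it has norms by descent. It becomes grouplike after $\mathbb A^1$-localization. It also contains the Koszul complexes. The norm of the Bott element is therefore again a Koszul class, and hence a unit.

The model is an $\mathbb A^1$-homotopical version of the Gillet–Waldhausen theorem. Koszul Thom classes are classical; see [PW] for the Hermitian case. Section 3 adapts ideas from [H1, §3] and [BH, §12]. I do not prove that the Koszul orientations are homotopic to Shin's framed orientations.

## 2. Conventions and quoted results

A *normed category* $\mathcal D$ is a product-preserving functor $\mathrm{Span}(\mathrm{Sch},\mathrm{all},\text{fét})\to\mathrm{Cat}_\infty$. A *normed section* $A$ is a section of the associated cocartesian fibration. It has pullback maps $f^*A_X\to A_Y$, and norm maps $p_\otimes A_Y\to A_X$ for finite étale $p$.

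A *normed algebra* is a normed section whose pullback maps are equivalences. Replacing Sch by $\mathrm{Sm}_S$ defines $\mathrm{NAlg}(\mathcal D|S)$. For $\alpha:L\to A_Y$, put
$$\nu_p(\alpha):p_\otimes L\to p_\otimes A_Y\to A_X.$$

Let $\mathcal N(X)$ and $\mathcal H(X)$ denote pointed Nisnevich sheaves and pointed motivic spaces on $\mathrm{Sm}_X$. For a vector bundle $V$, let $\mathbb V(V)$ be the scheme of linear maps $V\to\mathcal O$, and put $\mathrm{Th}(V)=\mathbb V(V)/(\mathbb V(V)\smallsetminus0)$.

**(N) Norms** [BH, §§3–6]. There are normed functors $\mathcal N\to\mathcal H\to\mathrm{SH}$. The functors $p_\otimes$ are symmetric monoidal and preserve sifted colimits. Hence sifted colimits of normed sections are computed objectwise. In $\mathcal N$, the functor $p_\otimes$ sends the quotient map $\mathbb V(V)_+\to\mathrm{Th}(V)$ to the quotient map for $p_*V$.

Let $\mathcal P^{\rm fr}(X)=\mathrm{PSh}_\Sigma(\mathrm{Corr}^{\rm fr}(\mathrm{Sm}_X))$, with motivic localization $\mathcal H^{\rm fr}(X)$. By [S1], these are normed categories and $\mathcal H\to\mathcal H^{\rm fr}$ is a normed functor. It induces a normed equivalence $\mathrm{SH}\simeq\mathcal H^{\rm fr}[T^{-1}]$ [H2, Theorem 18; S1, §6.1]. Forgetting transfers is conservative and preserves sifted colimits and motivic equivalences [S1, §4.2].

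**(D) Descent** [BH, Corollaries C.13 and C.16; see also S1, §6.1]. Call a section of $\mathcal N$ or $\mathcal P^{\rm fr}$ *étale* if it comes from a presheaf on Sch satisfying Nisnevich and finite étale descent. Forgetting norms is an equivalence from étale normed sections to étale sections of commutative algebras. Likewise, an étale sheaf of commutative monoids has unique finite étale transfers extending its addition.

**(L) Base change** [EHKSY, Appendix A]. Let $F$ be a smooth algebraic stack over $\mathbb Z$ with affine diagonal. On rings, $F$ is left Kan extended from smooth $\mathbb Z$-algebras. Hence the Nisnevich sheaves $F|_{\mathrm{Sm}_X}$ are stable under arbitrary base change. If $F$ is a commutative monoid, the same holds for the sheafification of $F^{\rm gp}$.

We treat two cases in parallel.

| Case | $K$ | $\mathrm{Bun}(X)$ | $P(X)$ |
|---|---|---|---|
| Hermitian | KO | nondegenerate symmetric bundles | Poincaré objects of $\mathrm{Perf}(X)$ for the homotopy symmetric structure |
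| linear | KGL | vector bundles | $\mathrm{Perf}(X)^\simeq$ |

The spectrum KO is called KQ in [CHN]. The following facts are classical in the linear case. The references are for the Hermitian case.

**(K1)** $K_X$ is the pullback of the $\mathbb E_\infty$-ring $K_{\mathbb Z}$. On $\mathrm{Sm}_{\mathbb Z}$, the presheaf $\Omega^\infty K$ is the (Hermitian) K-theory space, and the canonical map $c:P\to\Omega^\infty K$ is a map of $\mathbb E_\infty$-semirings [CHN]. There is a unit $T^4\to K_{\mathbb Z}$ [HL, Theorem 1.4(v)].

**(K2)** On smooth affine $\mathbb Z$-schemes, $c$ induces an equivalence $\mathrm{Bun}^{\rm gp}\simeq\Omega^\infty K$. This combines [HS] and [Sch, Theorem 1.2].

**(K3)** Let $i:\operatorname{Spec}\mathbb Z\to\mathbb A^4$ be the origin. By localization, $[T^4,\mathrm{KO}_{\mathbb Z}]$ is the Grothendieck–Witt group of perfect complexes on $\mathbb A^4$ supported at the origin. By dévissage, $M\mapsto i_*M[-2]$ identifies this group with $\mathrm{GW}_0(\mathbb Z)=\mathbb Z\langle1\rangle\oplus\mathbb Z\langle-1\rangle$ [CHN].

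## 3. Periodic normed spectra

Let $E\in\mathrm{CAlg}(\mathrm{SH}(X))$ and let $L$ be invertible. A map $\alpha:L\to E$ is a *unit* if the induced map $L\otimes E\to E$ is an equivalence. This condition is Zariski-local on $X$, and the factors of a unit are units. In general, inverting $\alpha$ is a smashing localization of $E$-modules, and $E[\alpha^{-1}]$ is the usual telescope [BH, §12].

Let $\mathcal C$ be $\mathcal H$ or $\mathcal H^{\rm fr}$, with adjunction $\Sigma^\infty:\mathcal C\rightleftarrows\mathrm{SH}:\Omega^\infty$. Fix $d\geq1$.

**Lemma 3.1** (cf. [H1, §3]).

(a) Let $A\in\mathrm{CAlg}(\mathcal C(X))$ and $\beta:T^d\to A$. If $\beta$ induces $A\simeq\underline{\mathrm{Hom}}(T^d,A)$, then $A\to\Omega^\infty((\Sigma^\infty A)[\beta^{-1}])$ is an equivalence.

(b) If $E$ has a unit $T^d\to E$, then $\Omega^\infty$ is conservative on $E$-modules.

*Proof.* (a) Let $\mathcal M$ be the localization of $\mathrm{Mod}_A(\mathcal C(X))$ at the maps $\beta:T^d\otimes M\to M$. Define $\mathcal M'$ in the same way from
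$$\mathrm{Mod}_{\Sigma^\infty A}(\mathrm{SH}(X))\simeq\mathrm{Mod}_A(\mathcal C(X))\otimes_{\mathcal C(X)}\mathcal C(X)[T^{-1}].$$
Among presentably symmetric monoidal categories under $\mathrm{Mod}_A(\mathcal C(X))$, the category $\mathcal M$ is initial with the property that $T^d\otimes A\to A$ becomes an equivalence. The category $\mathcal M'$ is initial with this property and the further property that $T$ becomes invertible.

The first property implies the second. So $\mathcal M\to\mathcal M'$ is an equivalence, with inverse its right adjoint $\Omega^\infty$. The monoidal unit of $\mathcal M$ is $A$, which is local by hypothesis. The monoidal unit of $\mathcal M'$ is $(\Sigma^\infty A)[\beta^{-1}]$. This proves (a).

(b) The objects $T^{-dk}\otimes\Sigma^\infty U_+$, for $k\geq 0$ and $U\in\mathrm{Sm}_X$, generate $\mathrm{SH}(X)$ under colimits. On $E$-modules, the functor $\mathrm{Map}(T^{-dk}\otimes\Sigma^\infty U_+,-)$ is independent of $k$. ∎

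**Lemma 3.2** (cf. [BH, §12]). Let $E$ be a normed spectrum over Sch or $\mathrm{Sm}_S$, and let $\beta:T^d\to E$ be defined over the final object. Suppose that $\nu_p(\beta)$ is a unit in $E_X[\beta^{-1}]$ for every finite étale $p:Y\to X$.

Then the $E_X[\beta^{-1}]$ form a normed $E$-algebra. It is initial among normed $E$-algebras in which $\beta$ is a unit.

*Proof.* Normed $E$-algebras are normed algebras in the normed category $\mathrm{Mod}_E$ [BH, Proposition 7.6(4); S1, §3.1]. Its norms
$$p^E_\otimes M=E_X\otimes_{p_\otimes E_Y}p_\otimes M$$
are symmetric monoidal and preserve sifted colimits. The telescope formula therefore gives $p^E_\otimes(E_Y[\beta^{-1}])\simeq E_X[\nu_p(\beta)^{-1}]$.

Suppose $g\otimes E_Y[\beta^{-1}]$ is an equivalence. Then so is $p^E_\otimes(g)\otimes E_X[\nu_p(\beta)^{-1}]$. By the hypothesis, so is $p^E_\otimes(g)\otimes E_X[\beta^{-1}]$.

Thus norms preserve $\beta$-local equivalences, as do pullbacks. The fibrewise localizations therefore assemble into a relative left adjoint that preserves cocartesian edges. It induces an objectwise localization of normed $E$-algebras. Apply this to the initial object $E$. ∎

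**Proof of Theorem C.** The adjunction $\Sigma^\infty\dashv\Omega^\infty$ lifts to normed algebras over $\mathrm{Sm}_S$, and hence to pairs.

If $\beta$ is a unit in $E$, then so is $\nu_p(\beta)$: apply $p^E_\otimes$ to the equivalence $T^d\otimes E_Y\to E_Y$. So $(\Omega^\infty E,\beta)$ is a pair of the second kind.

Conversely, let $(A,\beta)$ be a pair of the second kind, and put $E_X=(\Sigma^\infty A_X)[\beta^{-1}]$. The condition for $p=\mathrm{id}$ and Lemma 3.1(a) give $A_X\simeq\Omega^\infty E_X$. The $E_X$-linear map
$$\nu_p(\beta):E_X\to\underline{\mathrm{Hom}}(p_\otimes T^d,E_X)$$
is then an equivalence on $\Omega^\infty$. By Lemma 3.1(b), it is an equivalence.

By Lemma 3.2, $(A,\beta)\mapsto(\Sigma^\infty A)[\beta^{-1}]$ is left adjoint to $\Omega^\infty$ on these pairs. Its unit is an equivalence by Lemma 3.1(a). Its counit is an equivalence by the triangle identity and Lemma 3.1(b). ∎

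## 4. A normed model for the K-theory spaces

### Quotients by ideals

Work in pointed Nisnevich sheaves, in presheaves of commutative monoids, or in framed presheaves. Write $\vee$ for the coproduct. Let $R$ be a commutative algebra, and let $I\subset R$ be an *ideal*: a subobject stable under multiplication by $R$.

Let $M_n$ be the set of monotone maps $[n]\to\{0,1\}$, with pointwise multiplication and base point $0$. Then $M_\bullet=\Delta^1$ is a simplicial commutative algebra in pointed sets. Define
$$(R,I)_n=R\cdot1\ \vee\bigvee_{m\in M_n\smallsetminus\{0,1\}}I\cdot m\ \subset\ R\otimes M_n .$$
A product in $M_n$ equals $1$ only if both factors do, and simplicial operators preserve $1$. So $(R,I)_\bullet$ is a simplicial subalgebra, with $(R,I)_0=R$.

Its underlying simplicial object is $R\sqcup_I(I\otimes M_\bullet)$. Since $M_\bullet$ is contractible, its realization is the cofibre $R/I$.

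Suppose $Q$ is a commutative algebra whose base point $0\to Q$ is a monomorphism. Then an algebra map $R\to Q$ sending $I$ to $0$ induces an augmentation of algebras
$$(R,I)_\bullet\to(Q,0)_\bullet=Q.\tag{4.1}$$

### Strict complexes

We use homological grading. In the linear case, let $R(X)$ be the groupoid of bounded complexes of vector bundles and their isomorphisms.

In the Hermitian case, an object of $R(X)$ is such a complex $E$ with a chain map $\varphi:E\otimes E\to\mathcal O$. We require that $\varphi$ is invariant under the signed symmetry and that it induces an *isomorphism* of complexes $E\cong E^\vee$. We write $H(E)=E\oplus E^\vee$ for the hyperbolic object on a complex $E$.

In both cases, $R$ is an étale sheaf of $\mathbb E_\infty$-semirings under $\oplus$ and $\otimes$. It contains Bun as the complexes concentrated in degree $0$. The acyclic complexes form an ideal $I$, which is also an étale sheaf.

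Let $C=|(R,I)_\bullet|$, computed in presheaves of commutative monoids. Put $\mathrm LF(X)=|F(X\times\Delta^\bullet_{\rm alg})|$. The functor $\mathrm L$ inverts $\mathbb A^1$-homotopy equivalences. On commutative monoids it commutes with colimits and with group completion.

**Proposition 4.1.** The monoid $\mathrm LC$ is grouplike, and $\mathrm{Bun}\to C$ induces an equivalence $\mathrm L\,\mathrm{Bun}^{\rm gp}\simeq\mathrm LC$.

*Proof.* Define presheaves of monoids as follows. Direct sums consist of finitely supported sequences.

| Case | $\mathrm{Gr}$ | $D$ |
|---|---|---|
| Hermitian | $\mathrm{Bun}\oplus\bigoplus_{i\geq1}\mathrm{Vect}$ | $\bigoplus_{i\geq0}\mathrm{Vect}$ |
| linear | $\bigoplus_{i\in\mathbb Z}\mathrm{Vect}$ | $\bigoplus_{i\in\mathbb Z}\mathrm{Vect}$ |

*Step 1: $\mathrm LR\simeq\mathrm L\mathrm{Gr}$.* The presheaf Gr is the subpresheaf of $R$ on complexes with zero differential. In the Hermitian case this holds because such a complex is canonically $E_0\perp H(E_{\geq1})$. Forgetting the differential is an additive retraction $R\to\mathrm{Gr}$. Replacing $d$ by $td$ shows that it is an $\mathbb A^1$-homotopy equivalence.

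*Step 2: $\mathrm LD\simeq\mathrm LI$.* For $W=(W_i)\in D$, let $\mathrm{Cone}(W)$ be the sum of the complexes $W_i\xrightarrow{\rm id}W_i$, placed in degrees $i+1$ and $i$. Define an additive map $h:D\to I$ by $h(W)=\mathrm{Cone}(W)$ in the linear case, and $h(W)=H(\mathrm{Cone}(W))$ in the Hermitian case.

For $E\in I(X)$, the cycles $Z=\ker d=\operatorname{im}d$ form a graded subbundle whose formation commutes with base change. Let $z:I\to D$ record the $Z_i$ in the appropriate range. Then $zh\cong\mathrm{id}$.

To treat $hz$, form the Rees bundle
$$\widetilde E=t^{-1}Z[t]+tE[t]\ \subset\ E[t^{\pm1}]$$
on $X\times\mathbb A^1$, with differential $t^{-2}d$. Locally choose a graded splitting $E=Z\oplus Z'$. Then $\widetilde E=t^{-1}Z[t]\oplus tZ'[t]$, and the differential maps the second summand isomorphically onto the first. So $\widetilde E$ is an acyclic complex of vector bundles, natural in $E$ and $X$. Its fibre at $t=1$ is $E$. Its fibre at $t=0$ is $Z\oplus E/Z\cong\mathrm{Cone}(Z)$. This settles the linear case.

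In the Hermitian case, $\varphi$ is a chain map, so $Z^\perp=(\operatorname{im}d)^\perp=\ker d=Z$. The form extends to $\widetilde E$. It vanishes on $t^{-1}Z[t]$, pairs this summand perfectly with $tZ'[t]$, and is divisible by $t^2$ on $tZ'[t]$. It is therefore perfect, and it is a chain map for $t^{-2}d$.

At $t=0$, the form pairs $Z_i$ with $(E/Z)_{-i}$ and is otherwise zero. So the two subcomplexes
$$Z_{\geq0}\oplus(E/Z)_{\geq1}\qquad\text{and}\qquad Z_{\leq-1}\oplus(E/Z)_{\leq0}$$
are complementary and isotropic. The first is $\mathrm{Cone}(z(E))$. Hence the fibre at $0$ is canonically $hz(E)$.

In both cases, $h$ is an $\mathbb A^1$-homotopy equivalence.

*Step 3: $\mathrm LC$ is grouplike.* By Step 1, $\pi_0\mathrm LC(X)$ is generated by objects lying in a single summand of $\mathrm{Gr}(X)$. An object is invertible if it is a summand of the underlying graded object of an acyclic complex.

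For a bundle in a Vect summand, $h$ supplies such a complex. For a symmetric bundle $(E,\varphi)$, the diagonal Lagrangian supplies the acyclic symmetric complex
$$E\to(E,\varphi)\perp(E,-\varphi)\to E^\vee$$
in degrees $1,0,-1$.

*Step 4.* By Steps 1–3, $\mathrm LC$ is the cofibre of $\mathrm LD^{\rm gp}\to\mathrm L\mathrm{Gr}^{\rm gp}$. It suffices to show that $D^{\rm gp}\oplus\mathrm{Bun}^{\rm gp}\to\mathrm{Gr}^{\rm gp}$ is an equivalence.

In the linear case, this map is $\mathrm{Vect}^{\rm gp}$ tensored with the matrix of the isomorphism
$$\mathbb Z[x^{\pm1}]\oplus\mathbb Z\to\mathbb Z[x^{\pm1}],\qquad(f,a)\mapsto(1+x)f+a.$$
In the Hermitian case, the map is
$$((w_i)_{i\geq0},a)\mapsto\big(a+H(w_0),\,(w_{i-1}+w_i)_{i\geq1}\big).$$
It is bijective on homotopy groups. Indeed, the sequences are finitely supported, so one solves for the $w_i$ from the top down, and then for $a$. ∎

Now retain only the multiplication and the base point. Each $(R,I)_n\cong R\times I^n$ is an étale sheaf. By (D), $(R,I)_\bullet$ is a simplicial normed section of $\mathcal N$. Define a normed section of $\mathcal H$ by
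$$A=\mathrm L_{\rm mot}|(R,I)_\bullet|.$$

**Corollary 4.2.** The section $A$ is a normed algebra over Sch, and $A_{\mathbb Z}\simeq\Omega^\infty K_{\mathbb Z}$ in $\mathrm{CAlg}(\mathcal H(\mathbb Z))$.

*Proof.* By Proposition 4.1, $A_X\simeq\mathrm L_{\rm mot}(\mathrm{Bun}^{\rm gp}|_{\mathrm{Sm}_X})$, naturally in $X$. This is stable under base change by (L).

Passing from complexes to perfect complexes gives a map of semirings $R\to P$ that sends $I$ to $0$. The component of $0$ in $P(X)$ is contractible. So (4.1) and (K1) give maps of semirings
$$C\to P\to\Omega^\infty K$$
on $\mathrm{Sm}_{\mathbb Z}$. The target is a motivic space. By Proposition 4.1 and (K2), the induced map $\mathrm LC\to\Omega^\infty K$ is an equivalence on smooth affine schemes. Hence $C\to\Omega^\infty K$ is a motivic equivalence. ∎

## 5. Koszul classes and the norms on KO

Let $B=B_G$ be the stack of vector bundles $V$ of rank locally divisible by 4, with the following extra structure:

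* for $G=\mathrm{GL}$, none;
* for $G=\mathrm{ML}$, a line bundle $\mathcal L$ and an isomorphism $\det V\cong\mathcal L^{\otimes2}$;
* for $G=\mathrm{SL}$, a trivialization of $\det V$;
* for $G=\mathrm{Sp}$, a nondegenerate alternating form.

The ranks are even, so permuting summands introduces no sign in the determinant. Thus $B$ is a commutative monoid under $\oplus$. By (D) it has finite étale transfers $p_*$, which lift the pushforward of bundles. There are maps of monoids $B_{\rm Sp}\to B_{\rm SL}\to B_{\rm ML}$ and $B_{\rm SL}\to B_{\rm GL}$. The first is given by the Pfaffian and the second by $\mathcal L=\mathcal O$.

Let $e\in B(\mathbb Z)$ be the standard object of rank 4. We will use the following fact:

$$\text{if }b\text{ has rank }4n,\text{ then }b\oplus e\cong e^{\oplus(n+1)}\text{ Zariski-locally.}\tag{5.1}$$

Let $\mathcal V$ be the stack of pairs $(b,s)$, where $b\in B$ has underlying bundle $V$ and $s:V\to\mathcal O$ is linear. It is a commutative monoid under $\oplus$. Let $\mathcal U\subset\mathcal V$ be the open substack where $s$ is surjective. Then $\mathcal U_+$ is an ideal in the pointed sheaf $\mathcal V_+$.

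Each $(\mathcal V_+,\mathcal U_+)_n$ is a disjoint union of algebraic stacks, and so is an étale sheaf. By (D), we obtain a normed section of $\mathcal N$,
$$\Theta_G=\Theta=|(\mathcal V_+,\mathcal U_+)_\bullet|=\mathcal V/\mathcal U,$$
together with a normed map $\mathcal V_+\to\Theta$. By (L), $\Theta$ is a normed algebra.

The sheaf $\Theta$ is the sheafification of $X\mapsto *\sqcup(\mathcal V(X)\smallsetminus\mathcal U(X))$. In particular it is 1-truncated and its base point is a monomorphism.

For $b\in B(X)$, the tautological pair on $\mathbb V(b)$ defines a map $u_b:\mathrm{Th}(b)\to\Theta_X$. These maps commute with pullback and satisfy $u_{b\oplus b'}=u_bu_{b'}$. Put $u=u_e:T^4\to\Theta$.

**Lemma 5.1.** For $p:Y\to X$ finite étale and $b\in B(Y)$, we have $\nu_p(u_b)\simeq u_{p_*b}$.

*Proof.* The base point of $\Theta$ is a monomorphism. So a pointed map $\mathrm{Th}(p_*b)\to\Theta$ is determined by its restriction to $\mathbb V(p_*b)$.

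By (N), the restriction of $\nu_p(u_b)$ is the image of the norm, taken in $\mathcal V_+$, of the tautological pair. By uniqueness in (D), the transfers of $\mathcal V$ are $(b,s)\mapsto(p_*b,\mathrm{tr}\circ p_*s)$. Under the trace identification of the Weil restriction $\mathrm R_p\mathbb V(b)$ with $\mathbb V(p_*b)$, that norm is the tautological pair for $p_*b$. ∎

Let $\mathrm{Kos}(V,s)=\Lambda^*V$ be the Koszul differential graded algebra, with $V$ in degree 1 and $dv=s(v)$. It is graded commutative, and it is acyclic if $s$ is surjective. It takes direct sums to tensor products, symmetric monoidally. Put $r=\operatorname{rk}V$ and define
$$\kappa(b,s)=\begin{cases}\mathrm{Kos}(V,s)\otimes\mathcal O[-r/2]&\text{for }G=\mathrm{GL},\\ \mathrm{Kos}(V,s)\otimes\mathcal L^{-1}[-r/2]&\text{for }G=\mathrm{ML}.\end{cases}$$

For $G=\mathrm{ML}$, multiplication followed by projection onto the top degree is a chain map
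$$\mathrm{Kos}(V,s)\otimes\mathrm{Kos}(V,s)\to\det V[r]\cong(\mathcal L[r/2])^{\otimes2}.$$
This pairing is symmetric and degreewise perfect. Since $r/2$ is even, the shifts introduce no signs. So $\kappa(b,s)$ is an object of the Hermitian $R$, and $\kappa$ is symmetric monoidal.

Thus $\kappa:\mathcal V_+\to R$ is a map of commutative algebras in pointed sheaves that sends $\mathcal U_+$ into $I$. It induces $(\mathcal V_+,\mathcal U_+)_\bullet\to(R,I)_\bullet$, which is normed by (D). On $B_{\rm SL}$, the two versions of $\kappa$ have the same underlying complex. We obtain a commutative diagram of normed sections

$$\begin{array}{ccccccc}\Theta_{\rm Sp}&\to&\Theta_{\rm SL}&\to&\Theta_{\rm ML}&\xrightarrow{\kappa}&A^{\rm herm}\\ &&\downarrow&&&&\downarrow\\ &&\Theta_{\rm GL}&&\xrightarrow{\ \kappa\ }&&A^{\rm lin}.\end{array}\tag{5.2}$$

Define $\beta=\kappa u:T^4\to A_{\mathbb Z}\simeq\Omega^\infty K_{\mathbb Z}$.

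**Lemma 5.2.** The class $\beta$ is a unit of $K_{\mathbb Z}$.

*Proof.* In the linear case, $\beta$ is the standard Thom class of $\mathcal O^4$, which is a unit.

In the Hermitian case, $\beta$ is the class of a Poincaré form $\varphi$ on $J=i_*\mathbb Z[-2]$. We have
$$\mathrm{Map}(J\otimes J,\mathcal O)\simeq\mathrm{Map}(J,J^\vee)\simeq\mathrm{Map}(J,J)\simeq\mathbb Z.$$
This space is discrete, since $J$ is a shifted sheaf. Homotopy symmetric forms on $J$ therefore form a subset of it, and the only Poincaré forms are $\pm\varphi$.

By (K3), the group $[T^4,\mathrm{KO}_{\mathbb Z}]$ is generated by classes of Poincaré forms on $J$. So it is generated by $\beta$ and $\langle-1\rangle\beta$. The unit in (K1) is thus a $\mathrm{GW}_0(\mathbb Z)$-multiple of $\beta$. Hence $\beta$ is a unit. ∎

**Proof of Theorem A(1).** Corollary 4.2 and Lemma 5.2 give an $\mathbb E_\infty$-map $(\Sigma^\infty A_{\mathbb Z})[\beta^{-1}]\to K_{\mathbb Z}$. By Lemma 3.1(a) it is an equivalence on $\Omega^\infty$, and by Lemma 3.1(b) it is an equivalence. Base change gives
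$$(\Sigma^\infty A_X)[\beta^{-1}]\simeq K_X$$
for all $X$.

By (5.1), the product $(\kappa u_b)\beta$ is Zariski-locally a power of $\beta$. So every $\kappa u_b$ is a unit in $K$. Since $\kappa$ is normed, Lemma 5.1 gives
$$\nu_p(\beta)=\kappa u_{p_*e},$$
which is therefore a unit. By Lemma 3.2, $K=(\Sigma^\infty A)[\beta^{-1}]$ is a normed spectrum over Sch.

Finally, the maps $\mathrm{Bun}\to R\to A\to\Omega^\infty K$ are normed. The norms on Bun are obtained from the tensor product by descent, which is to say that they are tensor induction. ∎

## 6. Normed orientations

We recall the Thom construction of [BH, §16]. Let $\Gamma$ be a product-preserving functor from spans to spaces, and let $\phi:\Gamma\to\mathrm{SH}$ be a natural transformation. Then there is a normed section $\mathrm M(\Gamma)$, natural in $(\Gamma,\phi)$, with
$$\mathrm M(\Gamma)_X=\operatorname*{colim}_{f:U\to X\text{ smooth},\ g\in\Gamma(U)}f_\sharp\phi(g).$$
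Its underlying commutative algebra is given by Day convolution.

The construction extends the normed functor $(f,E)\mapsto f_\sharp E$ by colimits. It uses only smooth base change and the distributivity law. These also hold in $\mathcal N$, and the normed functor $\mathcal N\to\mathrm{SH}$ preserves colimits and $f_\sharp$. So the same construction $\mathrm M^{\mathcal N}$ exists in $\mathcal N$ and stabilizes to $\mathrm M$.

The normed J-homomorphism of [BH, §16.2] is the extension to group completions of $\mathrm{Vect}\xrightarrow{\rm Th}\mathcal N\to\mathrm{SH}$. Let $B^0\subset B^{\rm gp}$ be the rank zero part. The Bachmann–Hoyois normed spectra in Theorem A are
$$\mathrm MG=\mathrm M(B^0)\longrightarrow\mathrm{PM}G=\mathrm M(B^{\rm gp}).$$
By cofinality, our restriction to ranks divisible by 4 does not change $B^0$ on affine schemes.

**Lemma 6.1.** There is an equivalence of normed spectra $\Sigma^\infty\Theta\simeq\mathrm M(B)$, natural in $B$.

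*Proof.* Put $Q=\mathrm M^{\mathcal N}(B)$. The colimit formula identifies its underlying sheaf with $\mathcal V/\mathcal U$. The symmetric monoidal transformation $\mathbb V(b)_+\to\mathrm{Th}(b)$ makes $\mathcal V_+\to Q$ a map of commutative algebras. By (4.1), it induces an augmentation $(\mathcal V_+,\mathcal U_+)_\bullet\to Q$, whose realization is an equivalence. By (D), this augmentation is canonically normed provided $\mathcal V/\mathcal U$ satisfies finite étale descent.

The sheaf $\mathcal V/\mathcal U$ is 1-truncated, so its Čech totalizations are finite limits. Descent can therefore be checked over henselian local schemes $X$. Each term in the Čech nerve of a finite étale cover of $X$ is a finite disjoint union of henselian local schemes, whose closed points lie over that of $X$.

On such a scheme, $\mathcal V/\mathcal U$ is the subgroupoid of $\mathcal V_+$ defined by a condition on each component: the section is the base point, or else $s$ vanishes at the closed point. This condition is preserved and detected by the cover. So descent follows from descent for $\mathcal V_+$. ∎

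**Lemma 6.2.** The map $\mathrm M(B)\to\mathrm M(B^{\rm gp})$ induces an equivalence of normed spectra $\mathrm M(B)[u^{-1}]\simeq\mathrm M(B^{\rm gp})$.

*Proof.* First work with commutative algebras over a fixed scheme $X$. The functor $\mathrm M:\mathrm{PSh}(\mathrm{Sm}_X)_{/B^{\rm gp}}\to\mathrm{SH}(X)$ is symmetric monoidal. Its right adjoint sends $E$ to
$$\Gamma_E(U)=\{(g,\tau):g\in B^{\rm gp}(U),\ \tau:\mathrm{Th}(g)\to E_U\}.$$
If $E$ is a commutative algebra, then $\Gamma_E$ is a commutative monoid, and $(g,\tau)$ is invertible exactly when $\tau$ is a unit.

Algebra maps $\mathrm M(B)\to E$ are monoid maps $B\to\Gamma_E$ over $B^{\rm gp}$. By the universal property of group completion, algebra maps $\mathrm M(B^{\rm gp})\to E$ correspond to those that land in the invertible elements. By (5.1), this happens exactly when the image of $u$ is a unit. This proves the equivalence over each $X$.

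It follows that $\mathrm M(B^{\rm gp})$ is stable under base change, as is its summand $\mathrm M(B^0)$. Since $\mathrm M(B^{\rm gp})$ is normed and $u$ is a unit in it, all $\nu_p(u)$ are units in it. Lemma 3.2 now makes the equivalence normed. ∎

**Lemma 6.3.** The norms on KGL constructed in §5 agree with those of Bachmann–Hoyois.

*Proof.* In [BH, §15], KGL is the image of the unit under the right adjoint of a normed functor $\mathrm{SH}\to\mathrm{SH}_{\rm nc}$ to noncommutative motivic spectra. Call this normed spectrum $\mathrm{KGL}^{\rm BH}$. By construction, the functor from pointed presheaves to $\mathrm{SH}_{\rm nc}$ is a composite of normed functors
$$\mathrm{PSh}_\Sigma(\mathrm{Sm})_\bullet\to\mathrm{PSh}_\Sigma(\mathrm{SmNC})\to\mathrm{SH}_{\rm nc}.$$
Here SmNC is the category of smooth noncommutative spaces.

The right adjoint of the first functor sends the monoidal unit to $P=\mathrm{Perf}^\simeq$. The unit of the second adjunction therefore refines the canonical map $c:P\to\Omega^\infty\mathrm{KGL}^{\rm BH}$ to a normed map.

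Since $P$ is an étale sheaf, the augmentation $(R,I)_\bullet\to P$ is normed by (D). So the map $A\to\Omega^\infty\mathrm{KGL}^{\rm BH}$ of Corollary 4.2 is normed. By Lemma 3.2, it induces a normed map $(\Sigma^\infty A)[\beta^{-1}]\to\mathrm{KGL}^{\rm BH}$. Its underlying map is the equivalence of §5. ∎

**Proof of Theorem A(2) and (3).** Apply $\Sigma^\infty$ to (5.2) and invert the image of $u$, using Lemma 3.2. Lemmas 6.1–6.3 identify the result with the diagram in (2).

For (3), restrict along $\mathrm MG\to\mathrm{PM}G$. The spectra $\mathrm MG_S$ are very effective, being colimits of Thom spectra of virtual bundles of rank zero. The inclusion $\mathrm{SH}^{\rm veff}\subset\mathrm{SH}$ and the very effective cover induce an adjunction on normed algebras over $\mathrm{Sm}_S$ [S1, §6.1]. So the diagram factors through $\mathrm{ko}_S\to\mathrm{kgl}_S$. ∎

## 7. Comparison with the framed constructions

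### Proof of Theorem B(2)

The presheaves of bundles and symmetric bundles are commutative algebras in $\mathcal P^{\rm fr}$ [HJNTY; HJNY]. Transfer along a finite flat map $p$ is given by $p_*$. In the Hermitian case, the form is composed with the trace $p_*\mathcal O\to\mathcal O$ supplied by the orientation.

Apply these formulas degreewise to complexes. This makes $R$ a commutative algebra in $\mathcal P^{\rm fr}$. Since $p_*$ is exact, $I$ is an ideal there. By (D), $(R,I)_\bullet$ is a simplicial normed section of $\mathcal P^{\rm fr}$.

Let $\mathbf A$ be its realization in $\mathcal H^{\rm fr}$. Forgetting transfers commutes with realization and with motivic localization. By uniqueness in (D), the underlying normed pointed motivic space of $\mathbf A$ is therefore $A$.

The algebra map $\mathrm{FGor}^{\rm or}\to\mathrm{Bun}\to R$, respectively $\mathrm{FFlat}\to\mathrm{Bun}\to R$, is normed by (D). In each case the first arrow is a motivic equivalence after group completion [HJNY, Theorem 3.1; HJNTY, Theorem 3.1]. By Proposition 4.1, $\mathbf k=\Sigma^\infty_{\rm fr}\mathbf A$ is therefore Shin's normed spectrum $\mathbf{ko}$, respectively $\mathbf{kgl}$. It is stable under base change [S1, §6.2].

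The counit for forgetting transfers gives a normed map $\Sigma^\infty A\to\mathbf k$. Hence every $\nu_p(\beta)$ is a unit in $\mathbf k[\beta^{-1}]$. Lemma 3.2 then gives a normed map
$$K\to\mathbf k[\beta^{-1}].$$
Over $\mathbb Z$, the algebra $\mathbf A$ is $\beta$-periodic because $A$ is. Apply Lemma 3.1(a) to both $\mathcal H$ and $\mathcal H^{\rm fr}$. It shows that this map induces the identity of $A_{\mathbb Z}$ on $\Omega^\infty$. So the map is an equivalence over $\mathbb Z$ by Lemma 3.1(b), and over every scheme by base change.

Shin's identification of $\mathbf k_S$ with $\mathrm{ko}_S$ or $\mathrm{kgl}_S$ is the statement that the Bott localization $\mathbf k_S\to\mathbf k_S[\beta^{-1}]$ is a very effective cover [B; S1, §6.2]. We have shown that this is a normed map to $K_S$. So wherever that identification holds, it is an equivalence of normed spectra. ∎

### Proof of Theorem B(1)

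Let $G$ be GL or SL, and work over $\mathrm{Sm}_S$. Let $F(X)$ be the space of finite quasi-smooth derived $X$-schemes whose virtual codimension is locally divisible by 4. If $G=\mathrm{SL}$, include a trivialization of the determinant of the cotangent complex.

Then $F$ is an étale sheaf and a commutative algebra in $\mathcal P^{\rm fr}$, with multiplication given by the product of $X$-schemes. Its codimension zero part $F^0$ is FSyn or $\mathrm{FSyn}^{\rm or}$. Shin's normed spectrum is $\Sigma^\infty_{\rm fr}F^0$, with the norms given by (D).

Taking derived zero loci, $(b,s)\mapsto Z(s)$, defines a map $\zeta:\mathcal V_+\to F$. The cotangent complex of $Z(s)$ is $V[1]$, so $Z(s)$ inherits an orientation from $V$. The map $\zeta$ is coherently multiplicative, because $Z$ takes finite coproducts in $\mathrm{Vect}(X)_{/\mathcal O}$ to products of derived $X$-schemes. It sends $\mathcal U$ to the empty scheme, whose component in $F(X)$ is contractible. By (4.1), (D) and Lemma 6.1, we obtain a normed map
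$$\zeta:\mathrm M(B)\to\Sigma^\infty_{\rm fr}F.$$

We use the following result of [EHKSY, Construction 3.1.1 and §§3.3–3.4]; see also [HJNTY, §6]. There is a degree-preserving equivalence of $\mathbb E_\infty$-rings
$$\Sigma^\infty_{\rm fr}F\simeq\mathrm M(B^{\rm gp}_{\operatorname{rk}\geq0})=\bigoplus_{n\geq0}T^{4n}\otimes\mathrm MG$$
under which zero sections represent the canonical Thom classes. In other words, $\zeta$ corresponds to the canonical map on underlying spectra. By Lemma 6.2, $\zeta$ becomes an equivalence after inverting $u$.

It remains to extract the degree zero parts compatibly with norms. We express them as totalizations.

For $k\geq0$, let $B(k)$ classify tuples $(b;n_0,\dots,n_k)$, where the $n_j$ are locally constant integers with sum $\operatorname{rk}b$. Let $F(k)$ classify tuples $(Z;n_0,\dots,n_k)$, where the $n_j$ are locally constant integers on $Z$ whose sum is the virtual codimension. Multiplication adds these labels. A map $[k]\to[l]$ acts by summing labels over its fibres.

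This defines a cosimplicial monoid $B(\bullet)$ and a cosimplicial framed algebra $F(\bullet)$. The labels form sets, so they require no further coherence data. All terms are étale sheaves, and
$$B(k)\cong B\times\mathbb Z^k,\qquad F(k)\cong F\otimes(\mathbb Z^k)_+.$$

The proof of Lemma 6.1 and the construction of $\zeta$ apply to $B(k)$, naturally in $k$. We obtain cosimplicial normed spectra
$$\mathrm M(B(\bullet)^{\rm gp})\longleftarrow\mathrm M(B(\bullet))\longrightarrow\Sigma^\infty_{\rm fr}F(\bullet).$$
In degree $k$, the underlying maps are those of degree $0$ tensored with $\Sigma^\infty(\mathbb Z^k)_+$. The $k+1$ images of $u$ in degree $k$ differ by units coming from $\mathbb Z^k$, so inverting $u$ is compatible with the cosimplicial structure. Lemmas 6.2 and 3.2 give an equivalence of cosimplicial normed spectra
$$\mathrm M(B(\bullet)^{\rm gp})\simeq(\Sigma^\infty_{\rm fr}F(\bullet))[u^{-1}].\tag{7.1}$$

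Setting all labels equal to $0$ gives normed coaugmentations of the two sides, from $\mathrm M(B^0)$ and $\Sigma^\infty_{\rm fr}F^0$ respectively. We claim that both are limit diagrams.

Limits of normed spectra over $\mathrm{Sm}_S$ are computed on underlying spectra [BH, Proposition 7.6]. So apply $\pi=[\Sigma^{a,a'}\Sigma^\infty U_+,-]$, for $U\in\mathrm{Sm}_S$ and $a,a'\in\mathbb Z$. Either coaugmented diagram becomes
$$[k]\longmapsto\bigoplus_{n\in\mathbb Z}\pi(T^{4n}\otimes\mathrm MG)\otimes\mathbb Z\Big[\Big\{(n_0,\dots,n_k)\in\mathbb Z^{k+1}:\sum n_j=4n\Big\}\Big],\qquad k\geq-1.$$
The cofaces insert a zero. For $k=-1$, only the summand $n=0$ is nonzero.

Define $\sigma(n_0,\dots,n_k)$ to be $(n_1,\dots,n_k)$ if $n_0=0$, and zero otherwise. Then $\sigma d^0=\mathrm{id}$ and $\sigma d^j=d^{j-1}\sigma$ for $j\geq1$. So $\sigma$ contracts the augmented cochain complex. The Bousfield–Kan spectral sequence is therefore concentrated in cosimplicial degree zero at $E_2$, which proves the claim.

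Totalizing (7.1) gives an equivalence $\mathrm M(B^0)\simeq\Sigma^\infty_{\rm fr}F^0$ in $\mathrm{NAlg}(\mathrm{SH}|S)$. ∎
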